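\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{Defi}{Definition}
\newtheorem{ex}{Example}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title{Dilating $K$-correspondences on hyper-K\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
By a Calabi-Yau manifold we mean a smooth connected complex projective variety $X$ with trivial canonical bundle. We write $\omega_X$ for a generator of $H^0(X,K_X)$ and $\Omega_X$ for the associated volume form. Let $\Sigma\subset X\times X$ be an irreducible subvariety which is dominant and generically finite over both factors, and let $f,\,g:\widetilde\Sigma\rightarrow X$ be the two projections from a desingularization. Following Voisin \cite{V1}, one calls $\Sigma$ a self-$K$-isocorrespondence if $f$ and $g$ have the same ramification divisor. This amounts to a relation
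$$f^*\omega_X=\mu\, g^*\omega_X,\qquad\mu\in\C^*.$$
We say that $\Sigma$ is \emph{dilating} if $|\mu|\neq1$, that is, if $\deg f\neq\deg g$.

The main theorem of \cite{V1} provides dilating correspondences on three classes of Calabi-Yau manifolds:
\begin{enumerate}
\item those covered by abelian varieties;
\item anticanonical divisors in rationally connected manifolds;
\item varieties of $r$-planes in a generic complete intersection not of type $(2,\ldots,2)$.
\end{enumerate}
Finding them on further varieties is one of the problems listed in \cite{V2}. Dedieu \cite{De} has extended the second construction to logarithmic pairs, and the rational maps given by the third one for cubics are studied in \cite{AV}, \cite{Bai}.

These constructions start from an explicit geometric description of $X$, and most hyper-K\"ahler manifolds have no known description of this kind. The projective fourfolds of $K3^{[2]}$ type, that is, the projective deformations of the Hilbert square of a $K3$ surface, form infinitely many $20$-dimensional families, and infinitely many of their moduli spaces are of general type \cite{GHS}. Voisin's theorem applies to one of these families, the varieties of lines in cubic fourfolds. It also applies to special members of the others, such as Hilbert squares and Lagrangian fibered fourfolds. Our main result, proved in section 2, treats every member of every family.

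\begin{theo}\label{main}
Let $X$ be a projective hyper-K\"ahler fourfold of $K3^{[2]}$ type, with symplectic form $\sigma$. For every $m\in\Z$ there is an irreducible self-$K$-isocorrespondence of $X$ such that
$$f^*\sigma=2^m g^*\sigma,\qquad\mbox{and hence}\qquad f^*\Omega_X=16^m g^*\Omega_X.$$
\end{theo}

The proof uses no projective model of $X$. We attach to $X$ a ten-dimensional hyper-K\"ahler manifold $M$ of O'Grady's type, containing two coisotropic sevenfolds whose space of leaves is $X$. The symplectic form of $M$ induces $2\sigma$ on the first space of leaves and $\sigma$ on the second. Using cycles supplied by the global Torelli theorem, we then match the leaves of one sevenfold with those of the other.

Algebraically coisotropic subvarieties were introduced in \cite{V3}, and generically finite correspondences compatible with $2$-forms appear in \cite{V4}. The idea of comparing two such subvarieties by intersecting one with the leaves of the other is used for uniruled divisors in \cite{CMP}. The cycles we need are due to Huybrechts \cite{Hu}, and our estimate of their growth is close to Oguiso's computation of dynamical degrees \cite{Og}. The singular loci of deformations of O'Grady's six-dimensional variety were used in a similar spirit, for another purpose, in \cite{FF}.

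In section 3 we show that the existence of a dilating correspondence is preserved by specialization, and passes from the members of a covering family to the variety they cover. This removes the genericity assumption from the third class above. It also shows that Voisin's pseudovolume form $\Phi_X$ vanishes on any Calabi-Yau manifold covered by fourfolds of $K3^{[2]}$ type. We do not decide whether every Calabi-Yau manifold has a dilating correspondence. Section 4 describes what remains open.

\section{Symplectic $K$-correspondences}
We say that a holomorphic form on a smooth projective variety vanishes on a subvariety $\Gamma$ if its restriction to the smooth locus of $\Gamma$ is zero. Its pull-back by any morphism $W\rightarrow\Gamma$, with $W$ smooth, is then zero, because $W$ is dominated by a smooth variety mapping compatibly to a desingularization of $\Gamma$. For an effective cycle, vanishing means vanishing on each component.

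\begin{Defi}
A pair $(Y,\eta)$ is a smooth connected projective variety $Y$ of dimension $2k$ with a holomorphic $2$-form $\eta$ such that $\eta^k\neq0$. Two pairs are isogenous, written $(Y,\eta)\approx(Y',\eta')$, if there are a smooth connected projective variety $W$ and generically finite surjective morphisms $f:W\rightarrow Y$, $g:W\rightarrow Y'$ such that $f^*\eta=g^*\eta'$.
\end{Defi}

Taking dominant components of fiber products shows that this is an equivalence relation. It is preserved when both forms are multiplied by the same nonzero constant. If $\dim Y=\dim Y'$, it is enough to have $f^*\eta=g^*\eta'$ with $f$ surjective and $W$ of any dimension. Indeed, after cutting $W$ by general hyperplanes we may assume $f$ generically finite, and then so is $g$, since $g^*\eta'^k=f^*\eta^k\neq0$.

If $(X,\sigma)$ is hyper-K\"ahler of dimension $2k$, then $\omega_X=\sigma^k$. The image in $X\times X$ of an isogeny $(X,\sigma)\approx(X,\mu\sigma)$ is therefore a self-$K$-isocorrespondence with $f^*\Omega_X=|\mu|^{2k}g^*\Omega_X$. By symmetry and transitivity, Theorem \ref{main} reduces to the single relation
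\begin{equation}\label{two}
(X,\sigma)\approx(X,2\sigma).
\end{equation}
The next lemma will allow us to assume that $X$ is very general.

\begin{lemm}\label{closed}
Let $\mathcal X\rightarrow B$ be a smooth projective family of Calabi-Yau manifolds of dimension $n$ over a quasi-projective base. Let $p=n$, or let $p=2$ and assume the fibers hyper-K\"ahler. Let $\alpha_b$ generate $H^0(X_b,\Omega^p_{X_b})$. For $\mu\in\C^*$, let $B_\mu$ be the set of $b\in B$ such that
$$\beta_b=pr_1^*\alpha_b-\mu\, pr_2^*\alpha_b$$
vanishes on some irreducible $n$-dimensional subvariety of $X_b\times X_b$ dominating both factors. Then $B_\mu$ is a countable union of closed algebraic subsets of $B$.
\end{lemm}
{\bf Proof.} The relative Chow variety of effective $n$-cycles in the fibers of $\mathcal X\times_B\mathcal X$ has countably many irreducible components, each proper over $B$. The degree of a cycle over the first factor is constant on each of them. Let $C$ be a component on which this degree is positive, and let $C_\mu\subset C$ be the constructible set of cycles on which $\beta_b$ vanishes.

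Choose $\alpha_b$ continuously, locally on $B$, and let $\kappa$ be a relative K\"ahler form. Then $C_\mu$ is the zero set of the continuous function
$$Z\longmapsto\int_Z i^{p^2}\beta_b\wedge\overline\beta_b\wedge\kappa^{n-p},$$
since the integrand is semipositive and vanishes exactly where the restriction of $\beta_b$ does. Hence $C_\mu$ is Zariski closed. A cycle in $C_\mu$ has a component dominating the first factor. On this component $pr_2^*\omega_{X_b}$ is a nonzero multiple of $pr_1^*\omega_{X_b}$, so it dominates the second factor too. Thus $B_\mu$ is the union of the images of the sets $C_\mu$. \cqfd

Our isogenies will come from the following configuration. Let $(M,\sigma_M)$ be a projective hyper-K\"ahler manifold of dimension $2N$, let $0<r<N$, and put $k=N-r$.

\begin{Defi}
A reduction of $M$ of codimension $r$ is a smooth connected projective variety $P$ of dimension $2N-r$, together with a morphism $i:P\rightarrow M$ and a surjective morphism $p:P\rightarrow Y$ onto a pair $(Y,\eta)$ of dimension $2k$, such that $i^*\sigma_M=p^*\eta$. We call $(Y,\eta)$ the base. A general fiber $F$ of $p$, which has dimension $r$, is called a leaf.
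\end{Defi}

\begin{ex}
Let $S$ be a $K3$ surface and $M=S^{[2]}$. The divisor of non-reduced subschemes is a reduction with base $(S,2\sigma_S)$. The divisor of subschemes meeting a fixed irreducible curve gives a reduction with base $(S,\sigma_S)$. The two reductions of section 2 are the analogues of these.
\end{ex}

Write $[P]=i_*1\in H^{2r}(M,\Q)$, and consider on $H^{2r}(M,\R)$ the symmetric form
$$b(x,y)=\int_M x\,y\,(\sigma_M\overline\sigma_M)^k.$$
The projection formula gives
\begin{equation}\label{leaf}
b([P],x)=c\int_F i^*x,\qquad c=\int_Y(\eta\overline\eta)^k>0.
\end{equation}
We abbreviate $\int_Fi^*x$ to $x\cdot F$.

\begin{lemm}\label{meet}
Let $P$, $P'$ be reductions of codimension $r$ of two projective hyper-K\"ahler manifolds $M$, $M'$ of dimension $2N$. Let $\Gamma\subset M\times M'$ be an effective cycle of dimension $2N$ on which $pr_1^*\sigma_M-pr_2^*\sigma_{M'}$ vanishes. If $b([\Gamma]_*[P],[P'])\neq0$, the bases of $P$ and $P'$ are isogenous.
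\end{lemm}
{\bf Proof.} By (\ref{leaf}), the intersection number of $\Gamma$ with $(i\times i')_*(P\times F')$ is nonzero for every leaf $F'$ of $P'$. So the closed set $(i\times i')^{-1}(\Gamma)\subset P\times P'$ meets each $P\times F'$, and one of its irreducible components surjects onto $Y'$. On a desingularization $W$ of that component the pull-backs of $\sigma_M$ and $\sigma_{M'}$ agree. They are also the pull-backs of $\eta$ and $\eta'$. Since $\dim Y=\dim Y'$, the two pairs are isogenous. \cqfd

\section{Hyper-K\"ahler fourfolds and $K$-correspondences}
We denote by $q$ the Beauville-Bogomolov form. We call O'Grady tenfold a hyper-K\"ahler manifold deformation equivalent to the example of \cite{OG}. By \cite{Ra}, its lattice is $U^3\oplus E_8(-1)^2\oplus A_2(-1)$.

Let $M$ be a projective O'Grady tenfold of Picard number $2$. The plane $NS(M)_\R$ has signature $(1,1)$. Let $\ell_+$ and $\ell_-$ span its two isotropic lines. We call a reduction of codimension $3$ \emph{transverse} if its leaves satisfy
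$$\ell_+^3\cdot F\neq0\qquad\mbox{and}\qquad\ell_-^3\cdot F\neq0.$$
We call $M$ very general if its period avoids a suitable countable union of proper closed analytic subsets of the period domain of $NS(M)^\perp$. The theorem follows from the next two propositions.

\begin{prop}\label{compare}
On a very general projective O'Grady tenfold of Picard number $2$, any two transverse reductions have isogenous bases.
\end{prop}

\begin{prop}\label{construct}
Let $S$ be a projective $K3$ surface of Picard number $1$, and let $h\in NS(S^{[2]})$ satisfy $q(h)>0$. Let $(X,\sigma)$ be very general among the small deformations of $S^{[2]}$ on which $h$ remains of type $(1,1)$. Then there is a very general projective O'Grady tenfold of Picard number $2$ which has two transverse reductions with bases $(X,2\sigma)$ and $(X,\sigma)$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{main}.} A primitive ample class on a fourfold of $K3^{[2]}$ type has square $2d>0$ and divisibility $1$ or $2$, with $d\equiv3$ mod $4$ in the second case. The moduli space of polarized fourfolds with given square and divisibility is irreducible (\cite{GHS}, \cite{Ap}). These fourfolds are therefore the fibers of a smooth projective family, locally complete as a polarized family, over an irreducible open subset $B$ of a Hilbert scheme.

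Let $S$ be a $K3$ surface with $Pic\,S=\Z H$, $H$ ample, and let $2\delta$ be the class of the exceptional divisor of $S^{[2]}$. The given invariants are those of $h=H$ with $H^2=2d$, or of $h=2H-\delta$ with $H^2=(d+1)/2$. On a very general small deformation $X$ of $(S^{[2]},h)$ the Picard group is $\Z h$, and one of $\pm h$ is ample \cite{Hu}. By Propositions \ref{compare} and \ref{construct}, such an $X$ satisfies (\ref{two}).

So the set $B_2$ of Lemma \ref{closed}, for $p=2$, contains the very general points of a nonempty classical open subset of $B$. By that lemma and Baire's theorem, $B_2=B$. \cqfd

For Proposition \ref{compare} we need three known results on projective O'Grady tenfolds.

\begin{itemize}
\item[(A)] Let $\gamma:H^2(M,\Z)\rightarrow H^2(M',\Z)$ be a Hodge isometry. Assume that $\gamma$ is induced by a birational map, or that $M=M'$ and $\gamma$ lies in the identity component of $O(H^2(M,\R))$. Then there is an effective cycle $\Gamma\subset M\times M'$ of dimension $10$ such that $[\Gamma]_*$ is an isomorphism of graded cohomology rings, equal to $\gamma$ in degree $2$. The first case is in \cite{Hu}. In the second, $\gamma$ is a monodromy operator \cite[Theorem 5.4]{On}, and one applies the Torelli theorem \cite{Ve2} in the form of \cite[Theorems 2.2 and 3.2]{Ma}.

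\item[(B)] (\cite{LL}, \cite{Ve1}.) The Lie algebra generated by the Lefschetz operators of $M$ and their duals contains $\mathfrak{so}(H^2(M,\R),q)$. This subalgebra acts on $H^*(M,\R)$ by derivations of degree $0$, and in the standard way on $H^2$. Its complexification contains the operator $w$ equal to $s-t$ on $H^{s,t}(M)$.

\item[(C)] Let $V$ be a very general cubic fourfold. The intermediate Jacobians of its smooth hyperplane sections compactify to an O'Grady tenfold $J$ with a flat Lagrangian fibration $J\rightarrow\PP^5$ whose fibers are integral. The fiber over a hyperplane section contains, as a dense open subset, the generalized Prym variety of an irreducible \'etale double cover of a plane quintic, whose singularities correspond in number and type to those of the section \cite{LSV}.

Suppose that $\ell\in NS(M)$ is primitive and isotropic, and that $\ell^\perp/\Z\ell$ is Hodge isometric, up to sign and Tate twist, to $H^4(V,\Z)_{prim}$. Then $M$ is birational to a Tate-Shafarevich twist of $J$. This is a hyper-K\"ahler manifold fibered over $\PP^5$ and isomorphic to $J$ locally over $\PP^5$ in the classical topology. See \cite{HS}, which builds on \cite{AR}, \cite{DMS}, \cite{On}.
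\end{itemize}

The cycle $\Gamma$ in (A) satisfies the hypothesis of Lemma \ref{meet} with $\sigma_{M'}=\gamma(\sigma_M)$. Indeed, put $\beta=pr_1^*\sigma_M-pr_2^*\sigma_{M'}$. We have $[\Gamma]_*(\sigma_Mx)=\sigma_{M'}[\Gamma]_*x$ for all $x$, which by the K\"unneth formula means that $[\Gamma]\cdot\beta=0$. Hence $\int_\Gamma\beta\overline\beta\kappa^8=0$ for a K\"ahler form $\kappa$. As $\Gamma$ is effective, $\beta$ vanishes on it.

\medskip
\noindent{\bf Proof of Proposition \ref{compare} when the isotropic lines are irrational.} Let $P$, $P'$ be transverse reductions. By Pell's equation, the lattice $NS(M)$ has an isometry of infinite order. A power of it has positive eigenvalues and acts trivially on the discriminant group. It therefore extends, by the identity of $NS(M)^\perp$, to a Hodge isometry $\gamma$ of $H^2(M,\Z)$ fixing $\sigma_M$.

Let $\xi\in\mathfrak{so}(H^2(M,\R),q)$ be zero on $NS(M)^\perp$ and satisfy $\xi\ell_\pm=\pm2\ell_\pm$. Replacing $\gamma$ by its inverse if necessary, we have $\gamma=\exp(\tau\xi)$ on $H^2$, with $\tau>0$.

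The elements $\xi$ and $w$ are conjugate under $SO(H^2(M,\C))$. So $\xi$ is diagonalizable on $H^6(M,\R)$, its eigenvalues lie between $-6$ and $6$, and the eigenvalues $\pm6$ have multiplicity $h^{6,0}(M)=1$. The corresponding eigenvectors are $\ell_\pm^3$. Moreover $\xi$ is skew for $b$, being a derivation which kills $\sigma_M$, $\overline\sigma_M$ and $H^{20}(M)$. If $a\ell_+^3$ is the component of $[P]$ for the eigenvalue $6$, it follows that
$$a\,b(\ell_+^3,\ell_-^3)=b([P],\ell_-^3).$$
The right-hand side is nonzero by (\ref{leaf}) and transversality. Thus
\begin{equation}\label{limit}
\lim_{j\rightarrow\infty}\exp(-6j\tau)\,\exp(j\tau\xi)[P]=a\ell_+^3,\qquad a\neq0.
\end{equation}

Let $\Gamma_j$ be a cycle attached to $\gamma^j$ by (A), and put $u_j=[\Gamma_j]_*\circ\exp(-j\tau\xi)$. This is an automorphism of the graded algebra $H^*(M,\R)$ which is the identity on $H^2$. It preserves the integral and commutes with all Lefschetz operators, hence with their duals, hence with $w$. It is therefore an isometry for the Hodge-Riemann norm of a fixed K\"ahler class. Since $u_j$ also fixes $\ell_+^3$, the limit (\ref{limit}) remains true with $[\Gamma_j]_*$ in place of $\exp(j\tau\xi)$. Consequently
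$$\lim_{j\rightarrow\infty}\exp(-6j\tau)\,b([\Gamma_j]_*[P],[P'])=a\,b(\ell_+^3,[P']),$$
which is nonzero because $P'$ is transverse. Lemma \ref{meet} applies to $\Gamma_j$ for large $j$. \cqfd

\noindent{\bf Proof of Proposition \ref{compare} when the isotropic lines are rational.} We construct one pair which is isogenous to the base of every transverse reduction.

Let $\ell\in NS(M)$ be primitive and isotropic. The discriminant of $H^2(M,\Z)$ is $3$, so $\ell$ has divisibility $1$. By Eichler's criterion,
$$\ell^\perp/\Z\ell\cong U^2\oplus E_8(-1)^2\oplus A_2(-1),$$
which is up to sign the primitive lattice of a cubic fourfold. The map $NS(M)^\perp\rightarrow\ell^\perp/\Z\ell$ is an isomorphism over $\Q$, so the Hodge structure on the target is very general. The period map of cubic fourfolds is dominant \cite{La}, so this Hodge structure comes from a very general cubic $V$.

By (C), $M$ is birational to a twist $\rho:M'\rightarrow\PP^5$ of $J$. The manifold $M'$ is K\"ahler and Moishezon, hence projective. Let $\gamma$ and $\Gamma$ be attached to the birational map as in (A), and put $\sigma_{M'}=\gamma(\sigma_M)$. The class $\lambda=c_1(\rho^*\mathcal O(1))$ is isotropic, so $\gamma^{-1}(\lambda)$ is a nonzero multiple of $\ell_+$ or of $\ell_-$.

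The hyperplane sections of $V$ with three nodes form a nonempty family of dimension $2$ (see \cite{AV}). Let $Z\subset\PP^5$ be an irreducible component of its closure. Since $\rho$ is flat with integral fibers, $\rho^{-1}(Z)$ is an integral sevenfold of class $(\deg Z)\lambda^3$. Over a general point of $Z$, the quintic in (C) has three nodes and geometric genus $3$, so the Prym variety is an extension of an abelian surface by $(\C^*)^3$. The fiber of $\rho$ is thus birational to the product of an abelian surface with $\PP^3$.

On suitable smooth projective models, the relative maximal rationally connected fibration of $\rho^{-1}(Z)\rightarrow Z$ is then a morphism $P''\rightarrow Y''$ with $\dim Y''=4$. Its general fiber is rationally connected, so the pull-back of $\sigma_{M'}$ to $P''$ comes from a holomorphic form $\eta''$ on $Y''$. A symplectic form in dimension $10$ has rank at least $4$ on a subspace of dimension $7$, so $\eta''^2\neq0$. Hence $P''$ is a reduction of $M'$ of codimension $3$.

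For any transverse reduction $P$ of $M$ we now have
$$b([\Gamma]_*[P],[P''])=(\deg Z)\,b\bigl([P],\gamma^{-1}(\lambda)^3\bigr)\neq0.$$
By Lemma \ref{meet}, the base of $P$ is isogenous to $(Y'',\eta'')$. \cqfd

\noindent{\bf Proof of Proposition \ref{construct}.} Put $X_0=S^{[2]}$, and let $\overline M_0$ be the moduli space of semistable sheaves on $S$ of rank $2$ with $c_1=0$ and $c_2=4$. We use the following facts from \cite{OG}, \cite{LS}, \cite{Ra}, \cite{PR}.
\begin{itemize}
\item[(i)] The map $\iota:X_0\times X_0\rightarrow\overline M_0$, $(z,z')\mapsto\mathcal I_z\oplus\mathcal I_{z'}$, identifies $Sym^2X_0$ with the singular locus. Blowing up this locus gives an O'Grady tenfold $\pi:M_0\rightarrow\overline M_0$. Let $E$ be the exceptional divisor and $e$ its class.
\item[(ii)] Over the diagonal of $Sym^2X_0$, the reduced fibers of $\pi$ are smooth quadric threefolds. Away from the diagonal, $E$ is a $\PP^1$-bundle. Its pull-back to $X_0\times X_0\setminus\Delta$ is the projectivization of the rank $2$ bundle with fibers $Ext^1(\mathcal I_z,\mathcal I_{z'})$.
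\item[(iii)] We have $q(e)=-6$, and $\pi^*$ identifies $H^2(\overline M_0,\Q)$ with $e^\perp$. There is an isometry $\theta:e^\perp\rightarrow H^2(X_0,\Q)$ such that
\begin{equation}\label{theta}
\iota^*\alpha=pr_1^*\theta(\alpha)+pr_2^*\theta(\alpha).
\end{equation}
\end{itemize}
In (iii), both spaces are identified isometrically with $(1,0,-1)^\perp$ in the rational Mukai lattice by the Mukai homomorphism \cite[Theorem 1.7]{PR}. Formula (\ref{theta}) is the additivity of this homomorphism for direct sums.

By \cite[Theorem 1.1]{BL}, the universal locally trivial deformation $(\overline M_t)_{t\in T}$ of $\overline M_0$ has a smooth base, identified with the locus in $Def(M_0)$ where $e$ remains of type $(1,1)$. The resolutions $\pi:M_t\rightarrow\overline M_t$ are obtained by blowing up the singular loci. They have the same local structure as for $t=0$. We shrink $T$ when needed and identify cohomology groups by parallel transport.

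\begin{lemm}\label{sing}
There is a deformation $(X_t)_{t\in T}$ of $X_0$ such that $\iota$ extends to maps $X_t\times X_t\rightarrow\overline M_t$ identifying $Sym^2X_t$ with the singular locus. The isometry $\theta$ respects the Hodge structures for every $t$, and $T\rightarrow Def(X_0)$ is an isomorphism of germs.
\end{lemm}

Let $Q\rightarrow X_t\times X_t\setminus\Delta$ be the $\PP^1$-bundle obtained by pulling back $E$. Let $D$ be the second Chern class of the rank $3$ bundle of vector fields on its fibers. For the projectivization of a rank $2$ bundle, this class is $4c_2-c_1^2$. For $x\in X_t$, let
$$D_x\in H^4(X_t\setminus\{x\},\Q)=H^4(X_t,\Q)$$
be the restriction of $D$ to $\{x\}\times(X_t\setminus\{x\})$. Finally let $q^\vee\in H^4(X_t,\Q)$ be the class $\sum\alpha_i\alpha_i^\vee$, where $(\alpha_i)$, $(\alpha_i^\vee)$ are $q$-dual bases of $H^2(X_t,\Q)$.

\begin{lemm}\label{disc}
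We have $D_x=\frac25q^\vee$.
\end{lemm}

We postpone the proofs of these two lemmas. Take $t$ very general in the hypersurface of $T$ where $h$ is of type $(1,1)$, and write $X=X_t$, $M=M_t$, $\sigma_M=\theta^{-1}(\sigma)$. We also write $h$ for $\theta^{-1}(h)$. Then $NS(M)_\Q=\Q h\oplus\Q e$. The tenfold $M$ is projective \cite{Hu} and very general, and we may take
$$\ell_\pm=h\pm\epsilon e,\qquad\epsilon^2=q(h)/6.$$
Suppose that a smooth projective variety has morphisms $i$ to $M$ and $(p_1,p_2)$ to $X\times X$, with $\pi\circ i=\iota\circ(p_1,p_2)$. Then (\ref{theta}) gives
\begin{equation}\label{add}
i^*\sigma_M=p_1^*\sigma+p_2^*\sigma
\end{equation}
in cohomology, hence as holomorphic forms.

\smallskip
\emph{The first reduction.} Let $P_1=\pi^{-1}(\iota(\Delta))$, with its reduced structure. It is a bundle of quadric threefolds over $X$, and by (\ref{add}) it is a reduction with base $(X,2\sigma)$. A leaf $F_1$ is a fiber of the blow-up $\pi$, so $h$ is trivial and $-e$ is ample on it. Hence
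$$\ell_\pm^3\cdot F_1=\pm\epsilon^3\,e^3\cdot F_1\neq0.$$

\smallskip
\emph{The second reduction.} Every projective hyper-K\"ahler manifold of $K3^{[n]}$ type with $n\leq7$ contains a uniruled divisor \cite{CMP}. Let $G$ be a desingularization of an irreducible uniruled divisor of $X$. The pull-back of $\sigma$ to $G$ is nonzero, and it comes from the base of the maximal rationally connected fibration of $G$. This base is therefore a surface. The inverse image of a general very ample curve on it gives an irreducible surface $L\subset X$ on which $\sigma$ vanishes.

The Hodge structure $h^\perp\subset H^2(X,\Q)$ is irreducible, and $\sigma$ lies in its complexification. So all of $h^\perp$ restricts to zero on a desingularization of $L$, and
\begin{equation}\label{qL}
q^\vee\cdot L=\frac{h^2\cdot L}{q(h)}.
\end{equation}

Let $P_2$ be a desingularization of the closure in $X\times L\times M$ of
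$$\{(x,y,m)\,:\ x\neq y,\ \pi(m)=\iota(x,y)\}.$$
This set is the restriction of $Q$ to $X\times L\setminus\Delta$, so $P_2$ is irreducible of dimension $7$. By (\ref{add}), the projection to $x$ makes it a reduction with base $(X,\sigma)$. A general $x$ does not lie on $L$, and the leaf $F_2$ over it maps birationally onto the $\PP^1$-bundle $Q_{|\{x\}\times L}$.

The canonical bundles of $M$ and $X\times X$ are trivial. By adjunction, $e$ pulls back to the relative canonical class of $Q$, whose square is the pull-back of $-D$. So integration along the fibers of $Q$ sends $1,\,e,\,e^2,\,e^3$ to $0,\,-2,\,0,\,2D$. By (\ref{theta}), the class $h$ on $F_2$ is the pull-back of $h_{|L}$. Using Lemma \ref{disc} and (\ref{qL}), we get
$$\ell_\pm^3\cdot F_2=\mp2\epsilon\,\bigl(3\,h^2\cdot L-\epsilon^2D_x\cdot L\bigr)
=\mp2\epsilon\,\Bigl(3-\frac1{15}\Bigr)\,h^2\cdot L.$$
This is nonzero, because one of $\pm h$ is ample on $X$. Both reductions are transverse. \cqfd

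\noindent{\bf Proof of Lemma \ref{sing}.} The singular loci of the $\overline M_t$ form a locally trivial deformation of $Sym^2X_0$, which is topologically trivial as a family of stratified spaces. The \'etale double cover $X_0\times X_0\setminus\Delta$ of the smooth part thus extends over $T$. Near the diagonal the family is isomorphic to an open subset of $\C^4\times(\C^4/\pm1)\times T$. So this cover is completed to a smooth proper family with an involution, deforming $X_0\times X_0$ with the exchange of factors.

Since $H^0(X_0,T_{X_0})=H^1(X_0,\mathcal O_{X_0})=0$, the Kuranishi space of $X_0\times X_0$ is $Def(X_0)^2$, and our family has the form $(X_t\times X'_t)_{t\in T}$. The fixed locus of the involution is a small deformation of the diagonal, hence the graph of an isomorphism $X_t\cong X'_t$. With this identification, the composite of the involution with the exchange of factors is a deformation of the identity. As there are no nonzero vector fields, it is the identity. This proves the first assertion.

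Formula (\ref{theta}) holds for all $t$ by parallel transport. Pull it back to a compact K\"ahler desingularization of the closure of $Q$ in $X_t\times X_t\times M_t$. This manifold surjects onto $X_t\times X_t$, so pull-back from $X_t\times X_t$ is injective on cohomology. We conclude that $\theta(\sigma_{M_t})$ is of type $(2,0)$. Thus $\theta$ is a Hodge isometry, and the last assertion follows from the local Torelli theorem. \cqfd

\noindent{\bf Proof of Lemma \ref{disc}.} The class $D$ is defined on the total space of the family $(X_t\times X_t)_{t\in T}$ minus the relative diagonal. It extends across this diagonal, which has real codimension $8$. So $D_x$ does not depend on $(t,x)$, and we may take $t=0$ and $x=\{a,a'\}$ reduced.

Let $\mathcal E$ be the bundle on $X_0\setminus\{x\}$ with fibers $Ext^1(\mathcal I_x,\mathcal I_z)$. The groups $Hom$ and $Ext^2$ vanish for $z\neq x$. If $\Xi\subset S\times X_0$ is the universal subscheme, we therefore have in $K$-theory
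$$-[\mathcal E]=pr_{2!}\bigl(pr_1^*(1-[\mathcal O_a]-[\mathcal O_{a'}])\cdot(1-[\mathcal O_\Xi])\bigr).$$
Now $\chi(\mathcal O_S)=2$ and $pr_{2*}\mathcal O_\Xi=\mathcal O\oplus\mathcal O(-\delta)$. Moreover $\Xi$ is flat over $S$, and its fiber over $a$ is the surface $S_a\subset X_0$ of subschemes containing $a$. Hence
$$[\mathcal E]=1+[\mathcal O(-\delta)]-[\mathcal O_{S_a}]-[\mathcal O_{S_{a'}}].$$
Writing $s=[S_a]$, we obtain $c_1(\mathcal E)=-\delta$ and $ch_2(\mathcal E)=\frac12\delta^2-2s$, so that
$$D_x=c_1(\mathcal E)^2-4\,ch_2(\mathcal E)=8s-\delta^2.$$

We compute $q^\vee$ on the blow-up of $S\times S$ along its diagonal $\Delta_S$, which is a double cover of $X_0$. There $s$ becomes $[a\times S]+[S\times a]$, and $\delta^2$ becomes $-[\Delta_S]$ because $c_1(S)=0$. The summand $H^2(S,\Q)$ of $H^2(X_0,\Q)$ contributes to $q^\vee$ the class
$$22s+2([\Delta_S]-s)=20s-2\delta^2.$$
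Since $q(\delta)=-2$, the summand $\Q\delta$ contributes $-\frac12\delta^2$. So $q^\vee=20s-\frac52\delta^2=\frac52D_x$. \cqfd

\section{Covering families and the intrinsic pseudovolume form}
Let $\Psi_X$ be the Kobayashi-Eisenman pseudovolume form of $X$. Voisin's form $\Phi_X$ is defined at a point $x$ as the infimum of the volume elements $(f^*\Psi_X)_y$, over all self-$K$-isocorrespondences of $X$ and all $y\in\widetilde\Sigma$ with $g(y)=x$. Here one uses the canonical isomorphism $f^*K_X\cong g^*K_X$.

\begin{theo}\label{cover}
Let $\mathcal D$ be the class of Calabi-Yau manifolds which have a dilating self-$K$-isocorrespondence.
\begin{enumerate}
\item If the very general fiber of a smooth projective family of Calabi-Yau manifolds over an irreducible base is in $\mathcal D$, then every fiber is in $\mathcal D$.
\item Let $\mathcal Y\rightarrow B$ be such a family, and let $\varphi:\mathcal Y\dashrightarrow X$ be a dominant generically finite map to a Calabi-Yau manifold. Then $X$ is in $\mathcal D$.
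\item For $X$ in $\mathcal D$, we have $\Phi_X=0$ everywhere.
\end{enumerate}
In particular $\mathcal D$ contains the three classes listed in the introduction, with no genericity assumption in the third as long as the variety of $r$-planes is smooth of the expected dimension. It also contains all projective fourfolds of $K3^{[2]}$ type, and all Calabi-Yau manifolds covered as in 2 by any of these varieties.
\end{theo}
{\bf Proof.} The arguments for 2 and 3 are those used in \cite{V1} in special cases.

If $f^*\omega=\mu g^*\omega$, then $\mu\deg g$ is an eigenvalue of $g_*f^*$ on rational cohomology. So $\mu$ is algebraic, and only countably many values occur. By Lemma \ref{closed} and Baire's theorem, one of the sets $C_\mu$ in the proof of that lemma, with $|\mu|\neq1$, surjects onto the base. This proves 1.

In the situation of 2, it follows that after shrinking $B$ and making a finite \'etale base change, there is an irreducible $\Sigma\subset\mathcal Y\times_B\mathcal Y$, dominant and generically finite over both factors, on which
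$$pr_1^*\omega_{\mathcal Y/B}=\mu\,pr_2^*\omega_{\mathcal Y/B}$$
as relative forms. Here we may assume $B$ smooth, and $\omega_{\mathcal Y/B}$ is a generator of $K_{\mathcal Y/B}$. The form $\varphi^*\omega_X$ is holomorphic, so it is the product of $\omega_{\mathcal Y/B}$ and a form of top degree on $B$. It therefore satisfies the same relation on $\Sigma$. The closure of $(\varphi,\varphi)(\Sigma)$ is the required correspondence.

For 3, compactness gives a constant $A$ with $\Psi_X\leq A\,\Omega_X$. By transposing a dilating correspondence if necessary and taking dominant components of its iterates, we get self-$K$-isocorrespondences with $f^*\Omega_X=\nu\,g^*\Omega_X$ and $\nu>0$ arbitrarily small. As $g$ is surjective, $\Phi_X\leq A\nu\,\Omega_X$ at every point. Hence $\Phi_X=0$. \cqfd

\section{Concluding remarks and questions}
\subsection{The hypotheses and the multipliers}
Projectivity cannot be dropped from Theorem \ref{main}. A very general non-projective fourfold $X$ of $K3^{[2]}$ type contains no divisor. By purity of the branch locus, the finite part of the Stein factorization of a generically finite map onto $X$ is \'etale. Since $X$ is simply connected, every irreducible self-$K$-isocorrespondence has $\deg f=\deg g=1$.

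For a very general polarized $X$, the Hodge endomorphisms of $h^\perp$ are rational scalars. A relation $f^*\sigma=\mu g^*\sigma$ then forces $\mu\in\Q^*$. We have obtained all powers of $2$, and we do not know whether every nonzero rational number occurs.

\subsection{Other Calabi-Yau manifolds}
The natural general question is whether every Calabi-Yau manifold of positive dimension belongs to $\mathcal D$. We can neither prove nor disprove this. In particular we do not treat all varieties of $r$-planes in intersections of quadrics, nor general polarized manifolds of $K3^{[n]}$ type with $n\geq3$.

For the latter, the moduli space of rank $2$ sheaves with $c_1=0$ and $c_2=2n$ still contains a copy of $S^{[n]}$ on which the symplectic form is doubled. However, for a generic polarization it has no symplectic resolution \cite{KLS}. Our proof uses such a resolution twice, to obtain the reduction $P_1$ and to raise the Picard number to $2$.

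\end{document}
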